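# Non-interacting central site model: exact laws for logarithmic and linear entanglement growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Néel quench in an Anderson ring of $L$ sites, each coupled with strength $m/\sqrt L$ to a central site. The hopping $J$ and the disorder strength $W>0$ are arbitrary. At weak coupling and times $t\gg L$, we prove that the mean half-ring entanglement entropy is asymptotic to $\gamma m^2L\ln\min(t/L,m^{-2})$, and we determine $\gamma$. For $J=0$, $\gamma=(\pi-3+2\mathcal G)/4W^2$, where $\mathcal G$ is Catalan's constant. We also prove that in the thermodynamic limit the entropy grows linearly at every nonzero coupling, and we compute the rate. Linear and logarithmic growth therefore occur in the same weakly coupled system, on different time scales.

## I. Introduction

After a quench from a product state, the entanglement entropy of an Anderson insulator stays bounded. In a many-body localized chain it grows logarithmically up to an extensive value [1]. Hetterich, Serbyn, Domínguez, Pollmann and Trauzettel [2] found similar behavior without interactions, in the central site model (CSM). They reported logarithmic growth at weak coupling and linear growth at strong coupling, and attributed the logarithm to rare resonant pairs of orbitals. Their evidence is numerical, supported by a perturbative estimate of the escape probability of one particle. They pass to the entropy by adding single-particle entropies, which is not exact for a Slater determinant, and they obtain no prefactor for it.

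Later work treated an interacting version numerically [3] and connected the model to cavity quantum electrodynamics [4]. Dubail et al. [5] solved the single-excitation problem at $J=0$ and large $L$. They obtained the multifractal exponents and an escape probability that is linear in time at every coupling. For the related Anderson model on the complete graph, Aizenman, Shamis and Warzel [6] derived scaling limits of eigenvalues and eigenvectors. To our knowledge, the entanglement growth of the CSM has not been determined, even at $J=0$.

In this work we determine it in two regimes, with proofs and for any hopping. At weak coupling, we build on the resonance picture of Ref. [2] and obtain the logarithmic law, its coefficient and its saturation value. In the thermodynamic limit, we obtain the linear growth rate as a function of the coupling.

Section II defines the model. Sections III and IV describe the eigenfunctions and levels of the ring, and Sec. V contains the two main theorems. The proofs are in the appendices.

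## II. The central site model

The single-particle Hamiltonian is

$$H=H_0+m\big(|u\rangle\langle c|+|c\rangle\langle u|\big),\qquad H_0=\sum_{i=1}^L\Big[h_i|i\rangle\langle i|+J\big(|i\rangle\langle i+1|+\text{h.c.}\big)\Big]. \tag{1}$$

Here $|c\rangle$ is the central site and $|u\rangle=L^{-1/2}\sum_i|i\rangle$. The $h_i$ are independent and uniform on $[-W,W]$, and $L$ is a multiple of four. We fix $W>0$ and $J\ge0$. Constants implied by $\lesssim$ may depend on both.

Initially the even sites are filled, and all other sites, including $c$, are empty. Let $P$ project on the even sites and $P_A$ on the sites $1,\dots,L/2$. With $U=e^{-iHt}$, the entanglement entropy is [7]

$$S(t)=\operatorname{tr}f(P_AUPU^\dagger P_A),\qquad f(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda).$$

We use three known properties of $H_0$. Below, $\mathbb E$ is the disorder average.

1. There are $a\in(0,1)$ and $\ell<\infty$ such that the Green function of every open chain obeys
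$$\mathbb E|G(i,j;z)|^a\lesssim e^{-|i-j|/\ell} \tag{2}$$
for all real $z$ [8]. The bound extends to complex $z$ by subharmonicity.
2. On the infinite chain, $\mathbb E\sup_t|\langle i|e^{-iH_0t}|j\rangle|$ decays exponentially in $|i-j|$ [9].
3. For a chain or ring of length $L$, the number $N$ of levels in an interval $I$ obeys Minami's bound $\mathbb E\,N(N-1)\lesssim(L|I|)^2$ [10].

## III. Structure of the eigenfunctions

Let $(\epsilon_\alpha,\phi_\alpha)$ be the eigenpairs of the ring, with $\phi_\alpha$ real. Each orbital carries the marks

$$v_\alpha=\sum_i\phi_\alpha(i)\ge0,\qquad n_\alpha=\langle\phi_\alpha|P|\phi_\alpha\rangle,\qquad \omega_\alpha=\sum_\beta\langle\phi_\beta|P|\phi_\alpha\rangle^2\,\delta_{\epsilon_\beta}.$$

The orbital couples to the center with strength $mv_\alpha/\sqrt L$ and has initial occupation $n_\alpha$. The measure $\omega_\alpha$ is needed only in the proof.

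To describe the distribution of the marks, consider the infinite chain at energy $E$. Let $G^\pm$ be the resolvents $(E-H_0)^{-1}$ of the half-chains $\pm j>0$, and set

$$\psi(0)=1,\qquad \psi(j)=JG^\pm(j,\pm1)\quad(\pm j>0),\qquad h_*=E-J[\psi(1)+\psi(-1)].$$

Then $\phi=\pm\psi/\|\psi\|$ is an eigenfunction if the potential at site $0$ is set to $h_*$. Compute its marks, with $P$ projecting on either sublattice with probability $1/2$. Define the measure $\varrho_E$ by

$$\int F\,d\varrho_E=\frac1{2W}\,\mathbb E\big[\mathbf 1(|h_*|\le W)\,F(v,n,\omega)\big]. \tag{3}$$

Its total mass is the density of states. We also need

$$\nu(E)=\int v^2\,d\varrho_E,\qquad b(E)=\mathrm{PV}\!\!\int\frac{\nu(E')\,dE'}{E-E'}.$$

For $J=0$ and $|E|<W$, the mass is $1/2W$, $v=1$, and $n$ is $0$ or $1$ with equal probability.

**Lemma 1.** All moments of $v$ under $\varrho_E$ are bounded uniformly in $E$. The measure $\varrho_E$ is weakly continuous, except at $E=\pm W$ when $J=0$. The function $\nu$ is a bounded probability density, and $b$ is square integrable and bounded near $0$. Finally, $\varrho_0\neq0$, and $v>0$ almost everywhere.

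## IV. Level statistics

Around an energy $E$, put $y_\beta=L(\epsilon_\beta-E)$ and

$$\sigma(z)=\sum_\beta\frac{v_\beta^2}{z-y_\beta}.$$

Every solution of the secular equation

$$E+z/L=m^2\sigma(z) \tag{4}$$

gives an eigenvalue $E+z/L$ of $H$. The eigenvector has components $v_\beta/(z-y_\beta)$ on $\phi_\beta$ and $1/(m\sqrt L)$ on $c$. Let $\chi_\beta=\|P_A\phi_\beta\|^2$.

**Lemma 2.** Draw $E$ uniformly from a bounded interval. As $L\to\infty$, the following converge jointly in distribution with $E$.

* The points $(y_\beta,v_\beta,n_\beta,\omega_\beta)$ tend to a Poisson process of intensity $dy\,d\varrho_E$.
* The $\chi_\beta$ tend to independent fair bits.
* Locally uniformly away from its poles, $\sigma(z)$ tends to $b(E)+\mathrm{PV}\sum_\beta v_\beta^2/(z-y_\beta)$.

Poisson limits for localized levels are well known [10,11], and limits of functions like $\sigma$ were studied in Refs. [6,12]. We derive the marked version above by Minami's block method.

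Let $F_\alpha$ be a bounded, almost surely continuous function of the data centered at $E=\epsilon_\alpha$. Then

$$\lim_{L\to\infty}\frac1L\,\mathbb E\sum_\alpha F_\alpha=\int dE\,\langle F\rangle_E . \tag{5}$$

In $\langle\cdot\rangle_E$, the level $\alpha$ sits at $y=0$ and its marks are integrated against $\varrho_E$. The other levels form an independent copy of the Poisson process.

To obtain (5), write $L^{-1}=\int dE\,\mathbf 1(0\le y_\alpha\le1)$ and apply Lemma 2 and Mecke's formula [13]. Minami's bound gives uniform integrability. For upper semicontinuous $F$, the right side of (5) bounds the upper limit.

## V. Dynamics and entanglement growth

### A. Logarithmic growth, $m\ll W$

Consider two orbitals on opposite sides of the cut, with occupations $n$ and $n'$. Suppose they are exchanged with probability $T$. They then contribute the entropy $\mathfrak s(T;n,n')=f(\lambda_+)+f(\lambda_-)$, where $\lambda_\pm$ solve

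$$\lambda^2-[1+T(n'-n)]\lambda+Tn'(1-n)=0. \tag{6}$$

Integrating over their detuning and averaging over their Rabi phase gives

$$I(n,n')=\int_{-\infty}^\infty d\xi\int_0^\pi\frac{d\theta}\pi\;\mathfrak s\Big(\frac{\sin^2\theta}{1+\xi^2};n,n'\Big).$$

**Theorem 1.** Let $\tau=\tau(m)$ be any function that diverges as $m\to0$, and put $\Lambda=\ln\min(\tau,m^{-2})$. Then

$$\lim_{m\to0}\ \limsup_{L\to\infty}\left|\frac{\mathbb E\,S(\tau L)}{m^2L\Lambda}-\gamma\right|=0,\qquad \gamma=\iint vv'\,I(n,n')\,d\varrho_0\,d\varrho_0'. \tag{7}$$

The constant $\gamma$ is finite and positive. For $J=0$,

$$\gamma=\frac{\pi-3+2\mathcal G}{4W^2}\approx\frac{0.493}{W^2}. \tag{8}$$

Thus the entropy grows as $\gamma m^2L\ln(t/L)$ for $L\ll t\ll L/m^2$, and then stays at $2\gamma m^2L\ln(1/m)$ to leading order. Changing the energy unit inside the logarithm affects only subleading terms.

The mechanism is the following. A fraction of order $m^2/|E|$ of the orbitals at energy $E$ have a resonant partner. Such a pair has started to oscillate by time $\tau L$ if $|E|\ll m^2\tau$. Pairs are well separated if $|E|\gg m^2$. Integrating $m^2/|E|$ between these scales gives $\Lambda$. Appendix C shows that all other processes are subleading.

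### B. Linear growth, arbitrary $m$

Define the phase shift $\delta(E)\in(0,\pi)$, wherever $\nu(E)>0$, by

$$\cot\delta(E)=\frac{E-m^2b(E)}{\pi m^2\nu(E)}.$$

**Theorem 2.** For every $m>0$,

$$\lim_{t\to\infty}\ \limsup_{L\to\infty}\left|\frac{\mathbb E\,S(t)}{t}-\Gamma(m)\right|=0,\qquad \Gamma(m)=\frac1\pi\int_{\nu>0} f\Big(\sin^2\frac{\delta(E)}2\Big)dE>0. \tag{9}$$

This rate has the Landauer form familiar from quantum point contacts [14]. Here the leads are Anderson insulators, which act as continua when $L\to\infty$ first.

Substituting $E=m^2x$ and using $\int_0^\pi f(\sin^2\frac\delta2)\,d\delta/\sin^2\delta=\pi$ gives $\Gamma\simeq\pi\nu(0)m^2$ for small $m$. Linear growth is therefore not specific to strong coupling. Extrapolated to $t\sim L$, it gives an entropy of order $m^2L$, which is where Theorem 1 takes over.

## VI. Summary

For any hopping and disorder strength, we have proved that the CSM has linear entanglement growth in the thermodynamic limit, at the rate (9). At weak coupling, we have proved logarithmic growth beyond $t\sim L$ and extensive saturation, both with the coefficient (7). Unlike in a many-body localized chain, the prefactor of the logarithm is extensive, and the ratio of the two times that bound the logarithmic window does not grow with $L$.

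These are leading-order results, with the limits taken in the order stated. We have not determined the crossover between the two regimes, the corrections to (7), or the behavior for $t\gtrsim L$ at strong coupling.

## Appendix A: Properties of the ring

### 1. Proof of Lemma 1

For a site $i$ of a finite chain or ring, define $\psi$ and $h_*$ as in Sec. III, using the resolvent with $i$ removed. They do not depend on $h_i$, and $E$ is an eigenvalue exactly when $h_i=h_*$. Since $\partial\epsilon_\alpha/\partial h_i=\phi_\alpha(i)^2$, a change of variables gives the spectral averaging identity

$$\mathbb E\sum_\alpha\phi_\alpha(i)^2F(\epsilon_\alpha,\phi_\alpha)=\frac1{2W}\int dE\;\mathbb E\big[\mathbf 1(|h_*|\le W)F(E,\phi)\big]. \tag{A1}$$

We have $|\phi(j)|\le\min(1,|\psi(j)|)$. By (2) and Minkowski's inequality, all moments of $\|\phi\|_1\ge v$ are uniformly bounded. Summing (A1) over $i$ gives, for each $k\ge0$,

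$$\mathbb E\sum_\alpha v_\alpha^k\,\mathbf 1(\epsilon_\alpha\in I)\le C_kL|I|. \tag{A2}$$

Equation (2) also holds on the ring, with the ring distance. Indeed, $G(j,i)=\psi(j)G(i,i)$, and the average of $|G(i,i)|^a$ over $h_i$ is bounded.

The remaining claims are explicit for $J=0$, so let $J>0$. The resolvent identity, the Cauchy–Schwarz inequality and (2) give

$$\mathbb E\|\psi_E-\psi_{E'}\|_1^{a/2}\lesssim|E-E'|^{a/2}.$$

They also show that truncating the chain at distance $d$ changes $\psi$ by an amount exponentially small in $d$, in the same sense.

Next, $\psi(1)=J/(E-h_1-J^2g)$, where $g$ is independent of $h_1$ and $\mathbb P(|g|>R)\lesssim R^{-a}$. For bounded $E$ and $|g|\le R$, with $R\ge1$, the map $h_1\mapsto h_*$ is injective and its derivative has modulus $\gtrsim R^{-2}$. Hence $h_*$ lies within $\varepsilon$ of $\pm W$ with probability $\lesssim\varepsilon R^2+R^{-a}$. Optimizing $R$ gives a positive power of $\varepsilon$.

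Together with the moment bounds, these estimates show that $\varrho_E$ is weakly continuous and is the limit of its finite-volume versions. They also show that $\nu$ is Hölder continuous. Since $\nu$ has compact support, its Hilbert transform $b$ is bounded and square integrable. The identity $\sum_\alpha v_\alpha^2=L$ gives $\int\nu=1$.

At $E=0$, the variables $\psi(\pm1)$ are independent and identically distributed. They are also symmetric, by the substitution $h\to-h$. So $|h_*|\le W$ with positive probability, and $\varrho_0\ne0$.

Finally, $\sum_j\psi(j)=1+R_++R_-$, with independent half-chain sums $R_\pm$. The sum $R_+$ is $\psi(1)$ times a factor independent of $h_1$, so its law has no atom away from $0$. The same holds for $R_-$. Hence $v>0$ almost surely. ∎

### 2. Proof of Lemma 2

Cut the ring into about $L^{a/4}$ nearly equal open blocks, so that $A$ is a union of blocks. The blocks are independent. By Minami's bound, the probability that some block has two points in a given bounded $y$-interval tends to zero. By (A1) and Lemma 1, the total marked intensity tends to $dy\,d\varrho_E$, with half of it in $A$. The marked points of the blocks therefore converge to the stated Poisson process.

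To return to the ring, let $O$ range over $1$, $P_A$, $L|u\rangle\langle u|$ and $P(H_0+W+2J)^kP$ with $k\ge0$. These operators are positive and have bounded entries. The measure $\sum_\beta\langle\phi_\beta|O|\phi_\beta\rangle\delta_{y_\beta}$ has Stieltjes transform

$$L^{-1}\operatorname{tr}O(E+z/L-H_0)^{-1}.$$

By the resolvent identity, cutting the bonds changes this by a sum of terms bounded by $C_OL^{-1}\|G|i\rangle\|_1\|G'|j\rangle\|_1$. Here $G$ and $G'$ are the ring and block resolvents, and there are two terms per cut. Replacing $H_0$ by its block version inside $O$ adds a bounded number of terms $C_OL^{-1}|G'(i,j)|$ per cut. By (2), the total change has $(a/2)$-th moment at most $C_OL^{a/4-a/2}\to0$.

These measures thus have the same joint limit for the ring and for the blocks. The limiting points are simple, so the weights of the atoms determine $\chi_\beta$, $v_\beta^2$ and all moments of $\omega_\beta$, including $n_\beta$. This proves the first two claims.

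For the third, write

$$\sigma(z)=\operatorname{Re}\sigma(iM)+\sum_\beta v_\beta^2\Big[\frac1{z-y_\beta}+\frac{y_\beta}{y_\beta^2+M^2}\Big].$$

By (A2), the tails of the sum are uniformly small in expectation, so it converges to its Poisson version. As $M\to\infty$, that version tends to the principal value sum. The difference has mean zero and variance $O(1/M)$.

Similarly, $\nu_{L,M}(E)=-\pi^{-1}\operatorname{Im}\sigma(iM)$ converges to a Poisson sum with mean $\nu(E)$ and variance $O(1/M)$. Both $\nu_{L,M}$ and $\nu$ are probability densities in $E$. By dominated convergence,

$$\mathbb E\|\nu_{L,M}-\nu\|_1=2\int\mathbb E(\nu-\nu_{L,M})_+\,dE\to0$$

as $L\to\infty$ and then $M\to\infty$. Now $\operatorname{Re}\sigma(iM)$ is the Hilbert transform of $\nu_{L,M}$. Kolmogorov's weak-$L^1$ inequality therefore gives $\operatorname{Re}\sigma(iM)\to b(E)$ in probability. ∎

## Appendix B: Entropy and singular values

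Set

$$Y=U^\dagger P_AU-P_A,\qquad X=(1-P)YP.$$

Since $P$ commutes with $P_A$, we have $X^\dagger X=D-D^2$ with $D=PU^\dagger P_AUP$. The operator $D$ has the same nonzero spectrum as $P_AUPU^\dagger P_A$. Hence

$$S=\mathcal S(X):=\operatorname{tr}\eta(|X|),\qquad \eta\big(\sqrt{\lambda(1-\lambda)}\big)=f(\lambda).$$

We extend $\eta$ by the constant $\ln2$ beyond $x=1/2$. Then $|\eta'(x)|\lesssim\min(1,\sqrt x)$.

Throughout, $p=3/2$, and $\|\cdot\|_p$ applied to an operator is the Schatten norm. Mirsky's inequality for singular values [15] and Hölder's inequality give

$$|\mathcal S(X)-\mathcal S(X')|\lesssim\|X-X'\|_1, \tag{B1}$$

$$|\mathcal S(X)-\mathcal S(X')|\lesssim\|X-X'\|_p\big(\|X\|_p+\|X'\|_p\big)^{1/2}. \tag{B2}$$

Concavity of $x^{p/2}$ gives, for any operator $Z$ and orthonormal basis $e_j$,

$$\|Z\|_p^p\le\sum_j\|Ze_j\|^p. \tag{B3}$$

We also need the entropy of a single pair. Let $Y_2$ be a Hermitian $2\times2$ matrix with diagonal $(-T,T)$ and off-diagonal modulus $\sqrt{T(1-T)}$. Let $N=\operatorname{diag}(n,n')$. The squared singular values of $(1-N)^{1/2}Y_2N^{1/2}$ have

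$$\text{sum}=T(n+n'-2nn')-T^2(n-n')^2,\qquad\text{product}=T^2n(1-n)n'(1-n').$$

The numbers $\lambda_\pm(1-\lambda_\pm)$ from (6) have the same sum and product. Therefore

$$\mathcal S\big((1-N)^{1/2}Y_2N^{1/2}\big)=\mathfrak s(T;n,n'). \tag{B4}$$

Since $\|Y_2\|=\sqrt T$, we have $\mathfrak s\lesssim T^{3/4}$. So $I$ is bounded and $\gamma$ is finite. Also $I>0$ unless $n=n'\in\{0,1\}$. Since $n$ and $1-n$ are equally likely, Lemma 1 gives $\gamma>0$.

## Appendix C: Resonant pairs and the proof of Theorem 1

Fix $K\ge4$ and put $\mathcal N=m^2L\Lambda$. We let $L\to\infty$, then $m\to0$, and finally $K\to\infty$. The symbol $o(\cdot)$ refers to the first two limits, and implied constants do not depend on $K$.

Let $Q=\sum_\alpha q_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|$, where $q_\alpha$ is $\chi_\alpha$ rounded to $0$ or $1$. By (5),

$$\mathbb E\|P_A-Q\|_2^2=\mathbb E\sum_\alpha\min(\chi_\alpha,1-\chi_\alpha)=o(L).$$

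The expected trace norm of $P_A-Q$ is then also $o(L)$ at fixed $m$. By (B1), we may take $Y=U^\dagger QU-Q$ from now on. Note that $\|Y\|\le1$.

### 1. A single level

Center the variables of Sec. IV at $E=\epsilon_\alpha$. Put $\kappa=m^2/E$ and $w_\beta=1+v_\beta^2$. Given a radius $r\ge4|\kappa|$, call $\beta\ne\alpha$ *near* if $|y_\beta|\le rw_\alpha w_\beta$, and *far* otherwise. Let $\sigma_f$ be the far part of $\sigma$, and set

$$\Delta=\sum_{\rm far}\frac{v_\beta^2}{y_\beta^2}+\frac1{m^2L}.$$

Suppose that

$$|\kappa\sigma_f(0)|+4\kappa^2v_\alpha^2\Delta\le\tfrac12. \tag{C1}$$

We claim that then

$$\|Y\phi_\alpha\|\lesssim|\kappa|v_\alpha\Big[\Delta^{1/2}+\tau\Big(\sum_{\rm near}v_\beta^2\Big)^{1/2}\Big]. \tag{C2}$$

If $v_\alpha=0$, then $\phi_\alpha$ is an eigenvector of $H$ and $Y\phi_\alpha=0$. Otherwise consider $|z|\le2|\kappa|v_\alpha^2$. Every far level has $|y_\beta|\ge2|z|$, so the bracket in

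$$z\Big[1-\kappa\sigma_f(z)+\frac{\kappa z}{m^2L}\Big]=\kappa v_\alpha^2$$

lies in $[\frac12,\frac32]$. By the intermediate value theorem, this equation has a solution in that range. For this $z$, define

$$\Psi=\phi_\alpha+\frac z{v_\alpha}\Big[\sum_{\rm far}\frac{v_\beta\phi_\beta}{z-y_\beta}+\frac{|c\rangle}{m\sqrt L}\Big].$$

Direct substitution gives

$$(H-E-z/L)\Psi=\frac z{v_\alpha L}\sum_{\rm near}v_\beta\phi_\beta,\qquad\|\Psi-\phi_\alpha\|\le4|\kappa|v_\alpha\Delta^{1/2}.$$

By Duhamel's formula, the right side of (C2) bounds $\|U\phi_\alpha-e^{-i(E+z/L)t}\phi_\alpha\|$ at $t=\tau L$. Since $Y\phi_\alpha=U^\dagger(Q-q_\alpha)U\phi_\alpha$ and $(Q-q_\alpha)\phi_\alpha=0$, the claim follows.

In the limit (5), $\sigma_f(0)$ has mean $b(E)$ and variance $O(1/r)$. Taking means of Poisson sums, and using $(\sum x_j)^{p/2}\le\sum x_j^{p/2}$, gives:

| Quantity under $\langle\cdot\rangle_E$ | Bound, up to a constant |
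|---|---|
| indicator that (C1) fails | $\kappa^2(b^2+1/r)$ |
| $p$-th power of the first term of (C2) | $\lvert\kappa\rvert^{3/2}r^{-1/2}$ |
| $p$-th power of the second term of (C2) | $(\lvert\kappa\rvert\tau)^{3/2}r$ |
| indicator that a near level exists | $r$ |

The term $\kappa^2/r$ is dominated by the second row. When (C1) fails we use $\|Y\phi_\alpha\|\le1$.

### 2. Levels that do not contribute

Define the window

$$\mathcal I=\{E:\ m^2\Lambda^{1/2}\le|E|\le m^2e^\Lambda\Lambda^{-1/2}\}.$$

Uniformly on $\mathcal I$, we have $E\to0$, $\kappa\to0$ and $|\kappa|\tau\to\infty$. Moreover,

$$\int_{\mathcal I}|\kappa|\,dE=2m^2(\Lambda-\ln\Lambda). \tag{C3}$$

By Lemma 1, the integral of $\kappa^2b^2$ over $|E|\ge m^2\Lambda^{1/2}$ is $O(m^2)$, so this term is negligible. We now bound $\mathbb E\sum_\alpha\|Y\phi_\alpha\|^p$ for four classes of levels.

*Smaller $|E|$ than in $\mathcal I$.* By (A2), the expected number of these levels is $O(m^2L\Lambda^{1/2})=o(\mathcal N)$.

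*Larger $|E|$ than in $\mathcal I$.* Take $r=\max(4|\kappa|,1/\tau)$. Use the fourth row of the table if $4|\kappa|\tau\ge1$, and the third otherwise. The resulting bound is $|\kappa|\min(1,|\kappa|\tau)^{1/2}$. Its integral over this part of the band is $O(m^2\ln\Lambda)$, so the contribution is $o(\mathcal N)$.

*In $\mathcal I$, with no near level.* From now on take $r=K|\kappa|$. The bound is $|\kappa|K^{-1/2}$, and the contribution is $O(K^{-1/2}\mathcal N)$.

*In $\mathcal I$, with a near level but unpaired.* Call two levels in $\mathcal I$ a *pair* if each is the only near level of the other. As $L\to\infty$, nearness becomes symmetric and the endpoints of $\mathcal I$ play no role. An unpaired level with a near level then requires two further Poisson points. This has weight $O(K^2\kappa^2)$ and contributes $o(\mathcal N)$.

### 3. Dynamics of a pair

For a pair $(\alpha,\beta)$, write $v=v_\alpha$, $v'=v_\beta$ and $y_\beta=\kappa x$. By (5) and Mecke's formula, ordered pairs have density

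$$(1+o(1))\,|\kappa|\,dE\,dx\,d\varrho_E\,d\varrho_E',\qquad|x|\le Kww', \tag{C4}$$

per site. Their expected number is $O(K\mathcal N)$. The limits in this subsection hold in probability for a pair drawn from (C4).

Let $\sigma_{\rm rest}$ be $\sigma$ without the two poles of the pair. Apart from the isolation condition, whose probability tends to one, it is $b(E)$ plus a Poisson sum independent of $x$. Its law is tight because $b$ is bounded near $0$. With probability tending to one, it is analytic and bounded by $|\kappa|^{-1/2}$ for $|z|\le|\kappa|^{1/4}$.

With $z=\kappa\zeta$ and $L=\infty$, Eq. (4) reads

$$\zeta(\zeta-x)\big[1-\kappa\sigma_{\rm rest}(\kappa\zeta)\big]=v^2(\zeta-x)+v'^2\zeta.$$

The correction $\kappa\sigma_{\rm rest}(\kappa\zeta)$ tends to zero locally uniformly, together with its derivatives. The limiting equation is the characteristic equation of

$$\mathsf M=\begin{pmatrix}v^2&vv'\\vv'&x+v'^2\end{pmatrix}.$$

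The eigenvalues of $\mathsf M$ are simple. Their splitting is $2vv'\sqrt{1+\xi^2}$, where $\xi=(x+v'^2-v^2)/2vv'$.

Let $\zeta_\pm$ be the exact roots closest to these eigenvalues. By the implicit function theorem, they converge to them in $C^1$ as functions of $x$. The corresponding unnormalized eigenvectors of $H$ have squared norm of order $\kappa^{-2}$ on the pair. Their squared norm elsewhere is $|\sigma_{\rm rest}'|=o(\kappa^{-2})$. After normalization, they therefore converge to the eigenvectors $e_\pm$ of $\mathsf M$.

Consequently, on the span of the pair and up to a phase, $U$ differs by $o(1)$ from

$$U_2=e^{-i\theta}|e_+\rangle\langle e_+|+e^{i\theta}|e_-\rangle\langle e_-|,\qquad\theta=\tfrac12\kappa\tau(\zeta_+-\zeta_-).$$

This error is uniform in time, because $\theta$ is defined through exact eigenvalues. The exchange probability of $U_2$ is $T=\sin^2\theta/(1+\xi^2)$.

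The function $\zeta_+-\zeta_-$ converges in $C^1$, and the derivative of its limit vanishes only at $\xi=0$. Since $|\kappa|\tau\to\infty$, integration over $x$ makes $\theta$ asymptotically uniform modulo $\pi$ and independent of $\xi$.

### 4. Adding the pairs

Let $Y'$ be the direct sum of the blocks $U_2^\dagger QU_2-Q$ over all pairs, and zero elsewhere. A block vanishes if $q_\alpha=q_\beta$. Otherwise it has the form $Y_2$ of Appendix B.

By the previous subsection, $\|(Y-Y')\phi_\alpha\|\to0$ in probability for paired levels, and this norm is at most $2$. Combining this with subsection 2 and (B3) gives

$$\mathbb E\|Y-Y'\|_p^p\lesssim\big(K^{-1/2}+o(1)\big)\mathcal N.$$

Each block has norm at most $(1+\xi^2)^{-1/2}$. So (C3) and (C4) give $\mathbb E\|Y'\|_p^p\lesssim\mathcal N$, uniformly in $K$. With $X'=(1-P)Y'P$, Eq. (B2) and Hölder's inequality yield

$$\mathbb E|\mathcal S(X)-\mathcal S(X')|\lesssim\big(K^{-1/3}+o(1)\big)\mathcal N. \tag{C5}$$

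For $J>0$, the initial state still correlates different pairs. Let $N$ be the compression of $P$ to the span of the $d$ paired orbitals, and let $N_0=\operatorname{diag}(n_\alpha)$. By polar decomposition, $X'$ has the same nonzero singular values as $(1-N)^{1/2}Y'N^{1/2}$.

For fixed $\varepsilon>0$ and small $m$, we have $\mathcal I\subset[-\varepsilon,\varepsilon]$. Hence

$$\|N-N_0\|_2^2\le\sum_{\alpha\ \rm paired}\big[\omega_\alpha([-\varepsilon,\varepsilon])-n_\alpha^2\big].$$

The summand is upper semicontinuous in the marks. By (C4) and Lemma 1, the expectation is asymptotically

$$\lesssim K\mathcal N\int w\,\big[\omega([-\varepsilon,\varepsilon])-n^2\big]\,d\varrho_0 .$$

Eigenvalues of the infinite chain are simple, so $\omega(\{0\})=n^2$ under $\varrho_0$. The integral thus vanishes as $\varepsilon\to0$, and $\mathbb E\|N-N_0\|_2^2=o(\mathcal N)$.

The Powers–Størmer inequality [16] gives

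$$\|N^{1/2}-N_0^{1/2}\|_2^2\le\|N-N_0\|_1\le\sqrt d\,\|N-N_0\|_2,$$

and likewise for $1-N$. Replacing $N$ by $N_0$ therefore costs at most $2d^{3/4}\|N-N_0\|_2^{1/2}$ in trace norm. Since $\mathbb E\,d=O(K\mathcal N)$, the expected cost is $o(\mathcal N)$.

The matrix is now block diagonal. By (B4), its entropy is the sum of $\mathfrak s(T;n_\alpha,n_\beta)$ over pairs with $q_\alpha=1$ and $q_\beta=0$. These make up a quarter of (C4). We use $dx=2vv'd\xi$, Eq. (C3), the uniformity of $\theta$, and the continuity of $\varrho_E$ at $0$. The result is

$$\mathbb E\,\mathcal S(X')=(\gamma_K+o(1))\,\mathcal N,$$

where $\gamma_K$ is $\gamma$ with the $\xi$ integral restricted to $|x|\le Kww'$. As $K\to\infty$, $\gamma_K$ increases to $\gamma$. With (C5), this proves (7).

### 5. The coefficient at $J=0$

Here $\mathfrak s=f(T)$ if $n\ne n'$, and $\mathfrak s=0$ otherwise. Thus $\gamma=I(1,0)/8W^2$. For $k\ge0$ we have

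$$\int\frac{\ln(\xi^2+k^2)}{1+\xi^2}\,d\xi=2\pi\ln(1+k),\qquad\int\ln\frac{\xi^2+k^2}{\xi^2+1}\,d\xi=2\pi(k-1).$$

For $0<\theta<\pi/2$, these give

$$\int f\Big(\frac{\sin^2\theta}{1+\xi^2}\Big)d\xi=2\pi\Big[1-\cos\theta+\sin^2\theta\,\ln\cot\frac\theta2\Big].$$

Finally, $\int_0^{\pi/2}\sin^2\theta\,\ln\cot\frac\theta2\,d\theta=\mathcal G-\frac12$. Hence $I(1,0)=2\pi-6+4\mathcal G$, which is (8). ∎

## Appendix D: Fano picture and the proof of Theorem 2

### 1. The limit $L\to\infty$

Let $Z=2P_A-1$ on the ring, and put $u_-=Zu$. Then

$$i[H,P_A]=i[H_0,P_A]-\frac i2\big[H,|c\rangle\langle c|\big]+\frac{im}2\big(|c\rangle\langle u_-|-|u_-\rangle\langle c|\big).$$

The operator $Y$ is the time integral of this expression in the Heisenberg picture.

The first term is supported on four sites. At fixed $t$, their evolutions under $H$ and $H_0$ differ by $O(L^{-1/2})$. Its integral therefore approaches $e^{iH_0t}P_Ae^{-iH_0t}-P_A$ in trace norm. By property 2 of Sec. II, the expected trace norm of this operator is bounded uniformly in $t$ as $L\to\infty$. The second term integrates to an operator of trace norm at most $1$.

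We may also replace $P$ and $1-P$ in $X$ by the square roots of $\tilde P=P+\frac12|c\rangle\langle c|$ and $1-\tilde P$, at a bounded cost in trace norm. By (B1), up to an error bounded in $t$, the entropy is

$$\mathcal S\big((1-\tilde P)^{1/2}Y_-\tilde P^{1/2}\big),\qquad Y_-=\frac{im}2\int_0^t\big(|c(s)\rangle\langle u_-(s)|-\text{h.c.}\big)\,ds,$$

where $c(s)=e^{iHs}c$ and $u_-(s)=e^{iHs}u_-$.

The even moments of the singular values are integrals of products of matrix elements of $1$ and $\tilde P$ between these vectors. Expand the exponentials, and note that $H_0^kZu=ZH_0^ku+O(L^{-1/2})$. Only the quantities $\langle u|H_0^jDH_0^k|u\rangle$ with $D=1,Z,P,PZ$ remain.

Each of these is a spatial average of local, identically distributed variables, weighted by the deterministic diagonal of $D$. By the law of large numbers and (A1), it tends to $\bar D\int E^{j+k}\nu\,dE$, with $\bar D=1,0,\frac12,0$, respectively.

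In the limit, therefore, $\tilde P$ acts as $\frac12$, and the families $c(s)$ and $u_-(s)$ are orthogonal. The vector $u_-$ has spectral measure $\nu$. The vector $c$ has the spectral measure $\mu$ with Stieltjes transform

$$\Big[z-m^2\!\int\frac{\nu(E)\,dE}{z-E}\Big]^{-1}.$$

Its absolutely continuous part is

$$\mu_{\rm ac}=\frac{m^2\nu}{(E-m^2b)^2+(\pi m^2\nu)^2}.$$

The function $\eta(x)/x$ is continuous and vanishes at $0$. So on any bounded interval, $\eta$ can be approximated within $\varepsilon x$ by an even polynomial that vanishes at $0$. Since $\|Y_-\|_1\le mt$, convergence of the moments implies convergence of the entropy. The limit is

$$2\operatorname{tr}\eta\big(\tfrac m4|B_t|\big),$$

where $B_t:L^2(\nu)\to L^2(\mu)$ has kernel $\int_0^te^{i(E-E')s}ds$.

### 2. The limit $t\to\infty$

As an integral of rank-one operators, $B_t$ has trace norm at most $t$ times the geometric mean of the masses of the two measures. The same holds for restrictions of the measures.

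We first remove the singular part of $\mu$. Up to mass $\varepsilon$, it is carried by a compact null set. Delete from $\nu$ a neighborhood of this set of mass at most $\varepsilon$. For this part of $B_t$, the two changes cost $O(t\sqrt\varepsilon)$ in trace norm. On the remaining separated supports, $1/(E-E')$ is a smooth kernel and hence trace class. The kernel $(e^{iEt}e^{-iE't}-1)/i(E-E')$ then has trace norm bounded in $t$. So the singular part contributes $o(t)$.

The rest of $B_t$ is unitarily equivalent to $2\pi\sqrt{\mu_{\rm ac}}\,\Pi_t\sqrt\nu$ on $L^2(dE)$. Here $\Pi_t$ projects on functions with Fourier transform supported in $[0,t]$. Approximating $\sqrt{\mu_{\rm ac}}$ and $\sqrt\nu$ within $\varepsilon$ in $L^2$, by continuous functions $g_1,g_2$ of compact support, costs $O(\varepsilon t)$ in trace norm.

For such functions, the first Szegő theorem for products of Wiener–Hopf operators [17] states that

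$$\operatorname{tr}|2\pi g_1\Pi_tg_2|^{2k}=\frac t{2\pi}\int|2\pi g_1g_2|^{2k}\,dE+o(t).$$

Polynomial approximation of $\eta$ as above, followed by $\varepsilon\to0$, gives

$$\lim_{t\to\infty}\frac2t\operatorname{tr}\eta\big(\tfrac m4|B_t|\big)=\frac1\pi\int\eta\Big(\frac{\pi m}2\sqrt{\mu_{\rm ac}\nu}\Big)dE.$$

The argument of $\eta$ equals $\frac12\sin\delta$, and $\eta(\frac12\sin\delta)=f(\sin^2\frac\delta2)$. This proves (9). ∎
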